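\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_A}{Theorem~A}
\newtheorem*{theorem_B}{Theorem~B}
\newtheorem*{theorem_C}{Theorem~C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title{Global solvability of the Poisson equation for the $G_2$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
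We prove that the image of the $G_2$-Laplacian has non-empty interior on every closed spin 7-manifold. In fact, this operator is locally invertible and takes positive values on a H\"older-dense set of $G_2$-structures. Next, we solve the Poisson equation near an arbitrary compact orientable hypersurface for every smooth positive right-hand side. Finally, we show that every nearly parallel $G_2$-structure on a closed manifold is, up to diffeomorphism, the limit of the associated iteration for a family of initial data of explicit finite codimension. No symmetry or analyticity is assumed.
\end{abstract}

\tableofcontents

\section{Introduction and the main results}

Throughout this paper, $M$ is a connected orientable spin manifold of dimension~7. A $G_2$-structure on $M$ is a smooth positive 3-form $\phi$, inducing either orientation. It determines a metric and hence a Hodge Laplacian~$\Delta_\phi$. We are concerned with the $G_2$-Laplacian
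\begin{align*}
F(\phi)=\Delta_\phi\phi
\end{align*}
and the Poisson equation
\begin{align}\label{Poisson}
F(\phi)=\eta,
\end{align}
where $\eta$ is a given smooth 3-form. Buttsworth and Pulemotov solved~\eqref{Poisson} near a point for closed positive~$\eta$ in~\cite{BP25}. Hudecek obtained invariant solutions on homogeneous spheres in~\cite{H25}. The three authors then treated the Cauchy problem near a principal orbit of a cohomogeneity one action in~\cite{BHP26}. They name the image of $F$ as the object to be understood, and they raise the question of existence and convergence for the iteration
\begin{align}\label{iteration}
F(\phi_n)=\phi_{n-1},
\end{align}
modelled on Rubinstein's Ricci iteration~\cite{R07}. Every step of~\eqref{iteration} calls for a solution to~\eqref{Poisson} on the whole of~$M$. To our knowledge, no solvability theorem for~\eqref{Poisson} on a closed manifold has been available without a symmetry assumption. Our first aim is to prove one on every closed~$M$.

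We need some terminology. A 3-form $\eta$ \emph{tames} $\phi$ if $\eta$ is positive on every oriented 3-plane that is associative for~$\phi$. This notion comes from~\cite{DS11,J18}, but we do not require any form to be closed. Call $\phi$ \emph{admissible} if $F(\phi)$ tames~$\phi$. When $M$ is closed, call $\phi$ \emph{regular} if it is admissible and the linearisation of $F$ at $\phi$ is a bijection of~$\Omega^3(M)$. Fix $\alpha\in(0,1)$ once and for all.

\begin{theorem_A}
Suppose that $M$ is closed.
\begin{enumerate}[label=(\roman*)]
\item The set of regular $G_2$-structures is open in the $C^\infty$ topology, and it is $C^{0,\alpha}$-dense in the space of all $G_2$-structures on~$M$.
\item If $\phi$ is regular, then $F(\phi)$ is a positive form homotopic to~$\phi$, and equation~(\ref{Poisson}) has a smooth solution on $M$ for every smooth $\eta$ sufficiently $C^{0,\alpha}$-close to~$F(\phi)$. Moreover, $F$ maps a $C^\infty$-neighbourhood of $\phi$ homeomorphically onto a $C^\infty$-neighbourhood of~$F(\phi)$.
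\end{enumerate}
In particular, every homotopy class of positive 3-forms on $M$ contains interior points of the image of~$F$.
\end{theorem_A}

The classical global results on the prescribed Ricci curvature equation are perturbative around special metrics, such as the round sphere~\cite{Ha84} or other Einstein metrics~\cite{D03}. Theorem~A needs no special structure to start from. We create admissibility by rapidly rotating an arbitrary $G_2$-structure in its isometry class, in the spirit of Nash's twisting~\cite{N54}. We then eliminate the cokernel of the linearisation by testing against oscillatory perturbations.

A single step of the Ricci iteration requires a metric of positive Ricci curvature, which restricts the topology severely. By contrast, topology does not obstruct any finite number of steps of~\eqref{iteration}.

\begin{cor}\label{cor_ancient}
Every closed $M$ carries a sequence of $G_2$-structures $(\phi_n)_{n\le0}$ satisfying~(\ref{iteration}) for all $n\le0$. The forms $\phi_0$ that occur in such sequences are $C^{0,\alpha}$-dense in the space of $G_2$-structures.
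\end{cor}

Not every positive form lies in the image of~$F$. Indeed, by Hodge theory, a closed form in this image on a closed manifold must be exact. Our second result shows that no obstruction is visible near a hypersurface.

\begin{theorem_B}
Let $\Sigma$ be a compact orientable embedded hypersurface in~$M$, without boundary. For every smooth positive 3-form $\eta$ on~$M$, equation~(\ref{Poisson}) has a smooth solution in a neighbourhood of~$\Sigma$.
\end{theorem_B}

As a special case, \eqref{Poisson} is solvable near every point for every positive~$\eta$, closed or not. Theorem~B differs from the existence result of~\cite{BHP26} in that we construct the Cauchy data on $\Sigma$ instead of prescribing them. It differs from~\cite{BP25} in that our solution need not be closed when $\eta$ is.

Our last theorem addresses convergence in~\eqref{iteration}. Every nearly parallel $G_2$-structure with nonzero torsion has a constant multiple $\phi$ such that $d\phi=4*\phi$, and then $F(\phi)=16\phi$. Since $F(c\phi)=c^{1/3}F(\phi)$, a sequence satisfies
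\begin{align}\label{iteration16}
F(\phi_n)=16\phi_{n-1}
\end{align}
if and only if $(64\phi_n)$ satisfies~\eqref{iteration}. Denote by $E_\kappa$ the space of exact forms $\gamma\in\Omega^3_{27}$ with $\Delta_\phi\gamma=\kappa\gamma$. Let $m_0$ be the number of eigenvalues of the Laplacian on functions in the interval $[0,8]$, counted with multiplicity, and set
\begin{align*}
m=m_0+\dim\{\gamma\in\Omega^3_{27}\,|\,d\gamma=-4*\gamma\}+\sum_{16\le\kappa\le48}\dim E_\kappa.
\end{align*}
The middle term counts the infinitesimal nearly parallel deformations of~$\phi$; see~\cite{AS12}. Finally, let $\cS$ be the space of 3-forms $L^2$-orthogonal to all the Lie derivatives of~$\phi$. Every $G_2$-structure near $\phi$ is the pullback of an element of $\phi+\cS$ by a diffeomorphism.

\begin{theorem_C}
Suppose that $M$ is closed and $d\phi=4*\phi$.
\begin{enumerate}[label=(\roman*)]
\item The $G_2$-structure $\phi$ is regular if and only if $E_{32}=\{0\}$. This holds for the round sphere and its quotients.
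\item Whether or not $\phi$ is regular, there is a splitting $\cS=\cS_+\oplus\cS_-$ with $\dim\cS_-=m$ and a $C^1$ map $h$, from a neighbourhood of $0$ in the space of $C^{2,\alpha}$ forms of class $\cS_+$ to $\cS_-$, with the following properties. First, $h$ and its derivative vanish at~$0$. Second, for every smooth $\chi$ in the domain of~$h$, the form $\phi_0=\phi+\chi+h(\chi)$ starts a sequence of $G_2$-structures $(\phi_n)_{n\ge0}$ that satisfies~(\ref{iteration16}) and converges to a pullback of~$\phi$, exponentially in every $C^l$ norm.
\end{enumerate}
\end{theorem_C}

The model for Theorem~C is the work of Buttsworth and Hallgren on the Ricci iteration~\cite{BH21}. We will see in Remark~\ref{rem_unstable} that~\eqref{iteration16} is linearly unstable at the round sphere, even modulo scaling. Our results do not determine the entire image of~$F$, and they do not produce new nearly parallel structures.

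\section{Ellipticity of the Poisson equation}

This section shows that taming makes~\eqref{Poisson} elliptic modulo diffeomorphisms and proves the second part of Theorem~A. We use a form of DeTurck's trick~\cite{DT81}; for closed $G_2$-structures, compare~\cite{BX11,BP25}.

\subsection{The symbol}

Fix a $G_2$-structure $\phi$ with metric~$g$, and write $\psi=*\phi$. We identify vectors with covectors using~$g$. The algebraic facts that we recall can be found in~\cite{B06}. In an adapted basis,
\begin{align*}
\phi=e^{123}+\sum_{j=1}^3e^j\wedge\omega_j,\qquad \omega_1=e^{45}+e^{67},\quad\omega_2=e^{46}-e^{57},\quad\omega_3=-e^{47}-e^{56}.
\end{align*}
Every orthonormal pair of vectors occurs as $(e_1,e_2)$ in such a basis. The associative planes are the planes spanned by $e_1,e_2,e_3$ in adapted bases, and they form a compact manifold of dimension~8. Let $\pi_1$, $\pi_7$ and $\pi_{27}$ be the orthogonal projections onto
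\begin{align*}
\Lambda^3_1=\mathbb R\phi,\qquad\Lambda^3_7=\{\iota_X\psi\},\qquad\Lambda^3_{27}=\{\gamma\,|\,\gamma\wedge\phi=0,\ \gamma\wedge\psi=0\}.
\end{align*}
Forms in $\Lambda^3_7$ vanish on associative planes. The derivative of the map $\phi\mapsto\psi$ is $*J$, where $J=\frac43\pi_1+\pi_7-\pi_{27}$.

The forms taming $\phi$ make up an open convex cone containing~$\phi$, and all of them are positive. Indeed, if $\eta$ tames~$\phi$, then $\eta(X,Y,X\times Y)>0$ for linearly independent $X$ and~$Y$. Hence $\iota_X\eta$ has rank~6 for every $X\ne0$, a property that characterises positive forms~\cite[Theorem~3.2]{SW17}.

In coordinates, $F(\phi)=*d*d\phi-d*d\psi$ is a sum of terms linear in the second derivatives or quadratic in the first derivatives of~$\phi$, with coefficients depending on~$\phi$. Denote the linearisation of $F$ at $\phi$ by $L=L_\phi$. Its principal part is $\delta d+d\delta J$, so its symbol is
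\begin{align*}
s_\xi\chi=\iota_\xi(\xi\wedge\chi)+\xi\wedge\iota_\xi J\chi.
\end{align*}
For $\xi\ne0$, we have the orthogonal decomposition $\Lambda^3=K_\xi\oplus B_\xi\oplus H_\xi$, where
\begin{align*}
K_\xi=\{\xi\wedge\iota_X\phi\},\qquad B_\xi=\{\xi\wedge\beta\,|\,\beta\in\Lambda^2_{14},\ \iota_\xi\beta=0\},\qquad H_\xi=\{\chi\,|\,\iota_\xi\chi=0\}.
\end{align*}
The summands have dimensions 7, 8 and~20. Define
\begin{align*}
U_\xi(Y)=\xi\wedge\iota_Y\phi-\iota_\xi(Y\wedge\phi).
\end{align*}

\begin{lemma}\label{lem_symbol}
The following statements hold for $\xi\ne0$.
\begin{enumerate}[label=(\roman*)]
\item The kernel of $s_\xi$ is~$K_\xi$, and $s_\xi=-|\xi|^2$ on $B_\xi\subset\Lambda^3_{27}$. The elements of $\im s_\xi$ divisible by $\xi$ are exactly those of~$B_\xi$.
\item The orthogonal complement of $\im s_\xi$ consists of the forms $U_\xi(Y)$.
\item If $\eta$ tames~$\phi$, then $\langle\xi\wedge\iota_X\eta,U_\xi(X)\rangle>0$ for $X\ne0$. Consequently, $\Lambda^3=\im s_\xi\oplus\{\xi\wedge\iota_X\eta\}$.
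\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$. The equivariance of $\phi\mapsto\psi$ gives $*J(\xi\wedge\iota_X\phi)=\xi\wedge\iota_X\psi$, that is,
\begin{align*}
J(\xi\wedge\iota_X\phi)=\iota_\xi(X\wedge\phi).
\end{align*}
Therefore, $s_\xi$ vanishes on~$K_\xi$. If $\beta\in\Lambda^2_{14}$, then $\beta\wedge\psi=0$ and $\beta\wedge\phi=-*\beta$. This shows that $B_\xi\subset\Lambda^3_{27}$ and $s_\xi=-1$ on~$B_\xi$. Since $s_\xi\chi-\chi$ is divisible by $\xi$ for $\chi\in H_\xi$, we obtain~\emph{(i)}.

Put $k=\xi\wedge\iota_Y\phi$. Then $U_\xi(Y)=k-Jk$ with $Jk\in H_\xi$. Hence $\langle s_\xi\chi,U_\xi(Y)\rangle=\langle J\chi,k\rangle-\langle\chi,Jk\rangle=0$, and a dimension count proves~\emph{(ii)}. For~\emph{(iii)}, choose an adapted basis with $X=e_1$ and $\xi=xe^1+ye^2$. We find
\begin{align*}
\langle\xi\wedge\iota_X\eta,U_\xi(X)\rangle=\langle\xi\wedge\iota_X\eta,\xi\wedge\iota_X\phi\rangle=x^2\eta_{123}+\eta_{145}+\eta_{167},
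\end{align*}
and the three planes on the right are associative.
\end{proof}

\subsection{The linearised problem}\label{subsec_linear}

Assume that $M$ is closed. The operator $\cD v=\cL_v\phi$ on vector fields has injective symbol. Setting $\cS=\ker\cD^*$ and $\cV=(\ker\cD)^\perp$, we obtain $\Omega^3(M)=\cS\oplus\cD\cV$. We use the same letters for the corresponding spaces of H\"older or Sobolev sections. Given a form $\eta$ that tames~$\phi$, define
\begin{align*}
A(\chi,v)=L\chi-\cL_v\eta.
\end{align*}

\begin{lemma}\label{lem_Fredholm}
The system $(\chi,v)\mapsto(A(\chi,v),\cD^*\chi)$ is elliptic in the sense of Douglis--Nirenberg, with $\chi$ of order~2 and $v$ of order~1. The restriction of $A$ to $\cS\oplus\cV$ is Fredholm of index zero from $C^{l+2,\alpha}\times C^{l+1,\alpha}$ to $C^{l,\alpha}$, and from $H^{l+2}\times H^{l+1}$ to~$H^l$.
\end{lemma}

\begin{proof}
An element of the kernel of the symbol satisfies $s_\xi\chi=i\,\xi\wedge\iota_v\eta$ and $\chi\perp K_\xi$. It vanishes by Lemma~\ref{lem_symbol}. To find the index, first deform $\eta$ linearly to~$\phi$. Then deform $s_\xi$ linearly to the symmetric map that equals $0$, $-|\xi|^2$ and $|\xi|^2$ on $K_\xi$, $B_\xi$ and~$H_\xi$, respectively. Lemma~\ref{lem_symbol}\emph{(i)} persists along the way, and so does ellipticity. The final symbol becomes Hermitian if we change the sign of~$\cD^*$, so the index is zero. Restricting $v$ to $\cV$ and the target of $\cD^*$ to $\im\cD^*=\cV$ leaves the index unchanged. So does passing to the kernel $\cS$ of the resulting surjection~$\cD^*$.
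\end{proof}

Suppose that $\phi$ is admissible and $\eta=F(\phi)$. Because $F$ commutes with pullbacks,
\begin{align}\label{naturality}
L\cL_v\phi=\cL_vF(\phi),
\end{align}
and so $A(\chi,v)=L(\chi-\cD v)$. Thus, $L$ has kernel and cokernel of the same finite dimension on~$\Omega^3(M)$. If $\phi'$ is $C^\infty$-close to~$\phi$, the map $(\chi,v)\mapsto\chi-\cL_v\phi'$ is still a bijection from $\cS\oplus\cV$ to~$\Omega^3(M)$, since $v\mapsto\cD^*\cL_v\phi'$ remains elliptic and invertible on~$\cV$. It identifies $L_{\phi'}$ with
\begin{align*}
(\chi,v)\mapsto L_{\phi'}\chi-\cL_vF(\phi').
\end{align*}
This is a family of Fredholm operators between fixed spaces, depending smoothly on~$\phi'$. We conclude that $\dim\ker L_\phi$ is upper semicontinuous on the admissible set and that regularity is an open condition. Where this dimension is locally constant, the kernels and the cokernels form smooth vector bundles.

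\subsection{The nonlinear problem}

Write $\Phi_v(x)=\exp_xv(x)$, which is a diffeomorphism if $v$ is $C^1$-small, and let $\|\cdot\|_{l,\alpha}$ be the $C^{l,\alpha}$ norm. For smooth~$\eta$, the map $v\mapsto\Phi_v^*\eta$ is smooth from $C^{l+1,\alpha}$ to~$C^{l,\alpha}$. Also, $(v,\eta)\mapsto\Phi_v^*\eta$ is a $C^1$ map from $C^{1,\alpha}\times C^{2,\alpha}$ to~$C^{0,\alpha}$.

\begin{proposition}\label{prop_nonlinear}
Let $M$ be closed, let $\eta$ tame~$\phi$, and let $Z\subset\Omega^3(M)$ be a complement of $A(\cS\oplus\cV)$. For every $l\ge0$, there are $\epsilon,C>0$ with the following property. If $\zeta$ is smooth and $\|\zeta\|_{l,\alpha}<\epsilon$, then
\begin{align}\label{gauged}
F(\phi+\chi)-F(\phi)=\Phi_v^*(\eta+\zeta)-\eta+z
\end{align}
for some smooth $(\chi,v,z)\in\cS\oplus\cV\oplus Z$ with $\|\chi\|_{l+2,\alpha}+\|v\|_{l+1,\alpha}+|z|\le C\|\zeta\|_{l,\alpha}$.
\end{proposition}

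\begin{proof}
By Lemma~\ref{lem_Fredholm}, the operator $(\chi,v,z)\mapsto A(\chi,v)-z$ has a right inverse $R$ that is bounded for every H\"older exponent. The remainder
\begin{align*}
Q(\chi,v)=F(\phi+\chi)-F(\phi)-\Phi_v^*\eta+\eta-A(\chi,v)
\end{align*}
vanishes to second order at the origin, and $\|\Phi_v^*\zeta\|_{l,\alpha}$ is bounded by a multiple of $\|\zeta\|_{l,\alpha}$ when $\|v\|_{l+1,\alpha}$ is small. Therefore, for suitable $C$ and~$\epsilon$, the map
\begin{align*}
(\chi,v,z)\mapsto R(\Phi_v^*\zeta-Q(\chi,v))
\end{align*}
preserves the closed ball of radius $C\|\zeta\|_{l,\alpha}$. Equip this ball with the topology obtained by replacing $\alpha$ with~$\alpha/2$. It is then compact and convex, and our map is continuous. Schauder's theorem provides a fixed point, which solves~\eqref{gauged}. The symbol of the system formed by~\eqref{gauged} and $\cD^*\chi=0$ at this solution is uniformly close to the one in Lemma~\ref{lem_Fredholm}. The system is therefore elliptic, and the solution is smooth by~\cite{ADN64}.
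\end{proof}

\begin{proof}[Proof of Theorem~A(ii)]
The segment joining $\phi$ to $F(\phi)$ consists of taming, hence positive, forms. Apply Proposition~\ref{prop_nonlinear} with $\eta=F(\phi)$ and $Z=\{0\}$. The $G_2$-structure $(\Phi_v^{-1})^*(\phi+\chi)$ has Laplacian $F(\phi)+\zeta$, and it tends to $\phi$ in $C^{l,\alpha}$ as $\|\zeta\|_{l,\alpha}\to0$. This gives the existence statement and shows that $F$ is open on the regular set.

It remains to prove local injectivity. Since $\cD^*\cD$ is invertible on~$\cV$, the implicit function theorem shows that each $\phi'$ near $\phi$ satisfies $\Phi_v^*\phi'=\phi+\chi$ for some small smooth $(\chi,v)\in\cS\oplus\cV$; cf.~\cite{E70}. Then $F(\phi+\chi)=\Phi_v^*F(\phi')$. As $A$ is invertible, the implicit function theorem also shows that this equation determines the small pair $(\chi,v)$ from~$F(\phi')$.
\end{proof}

\section{Existence of regular $G_2$-structures}

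We now prove the first part of Theorem~A and Corollary~\ref{cor_ancient}. The manifold $M$ is closed throughout this section. In view of Section~\ref{subsec_linear}, Theorem~A\emph{(i)} follows from Propositions~\ref{prop_admissible} and~\ref{prop_generic} below.

\subsection{Admissible structures}

According to~\cite[Section~3]{B06}, for every vector field~$w$, the form
\begin{align}\label{isometric}
\phi_w=\frac{(1-|w|^2)\phi+2\iota_w\psi+2w\wedge\iota_w\phi}{1+|w|^2}
\end{align}
is a $G_2$-structure with the same metric and orientation as~$\phi$.

\begin{proposition}\label{prop_admissible}
Every $G_2$-structure $\phi$ on $M$ is a $C^{0,\alpha}$ limit of admissible $G_2$-structures inducing the same metric.
\end{proposition}

\begin{proof}
Let $\varphi$ be any $G_2$-structure inducing~$g$. In a local orthonormal frame, its torsion is given by vectors $T_i$ such that $\nabla_i\varphi=\iota_{T_i}*\varphi$ and $\nabla_i*\varphi=-T_i\wedge\varphi$. Thus,
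\begin{align*}
\nabla^*\nabla\varphi\equiv\sum_i\iota_{T_i}(T_i\wedge\varphi)\mod\Lambda^3_7.
\end{align*}
Evaluate this on an oriented orthonormal basis of an associative plane~$P$. The Weitzenb\"ock formula yields
\begin{align}\label{lower_bound}
F(\varphi)(P)\ge\sum_i\big|T_i^{\perp}\big|^2-C_g,
\end{align}
where $T_i^\perp$ is the component of $T_i$ orthogonal to~$P$ and $C_g$ depends only on the curvature of~$g$.

By Cohen's theorem~\cite{C85}, there is an immersion $j:M\to\mathbb R^{11}$. Consider smooth maps $W(x,y)\in T_xM$ defined for $(x,y)\in M\times\mathbb R^{11}/\mathbb Z^{11}$. Since $dj$ is injective, the endomorphism $\partial_yW\circ dj$ of $T_xM$ depends submersively on the 1-jet of~$W$. The endomorphisms whose image lies in an associative plane form a closed semialgebraic set of dimension at most $8+21=29$, hence of codimension at least~20. The domain of $W$ has dimension~18. By Thom's transversality theorem, we can choose $W$ so that the image of $\partial_yW\circ dj$ never lies in a plane associative for~$\phi$.

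Fix $\beta\in(\alpha,1)$, and let $\varphi=\phi_w$ with $w(x)=N^{-\beta}W(x,Nj(x))$. As $N\to\infty$, we have $\|\varphi-\phi\|_{0,\alpha}=O(N^{\alpha-\beta})$ and
\begin{align*}
T_i=2N^{1-\beta}\big(\partial_yW(dj(e_i))+o(1)\big)
\end{align*}
uniformly on~$M$. The associative planes of $\varphi$ approach those of~$\phi$. By compactness, the right-hand side of~\eqref{lower_bound} is at least $cN^{2-2\beta}-C_g$ for some $c>0$. It is positive for large~$N$.
\end{proof}

\subsection{Elimination of the cokernel}

\begin{proposition}\label{prop_generic}
The regular $G_2$-structures are $C^\infty$-dense in the admissible ones.
\end{proposition}

Suppose that this is false. By semicontinuity, there is a non-empty open set $\mathcal O$ of admissible structures on which $\dim\ker L_\phi$ is a positive constant. We represent the cokernel by
\begin{align*}
\mathcal C_\phi=\Big\{\mu\in\Omega^4(M)\,\Big|\,\int_ML_\phi\chi\wedge\mu=0\text{ for all }\chi\Big\}.
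\end{align*}
Given $\phi\in\mathcal O$ and $\mu\in\mathcal C_\phi$, extend $\mu$ to a local section of the bundle~$\mathcal C$ whose derivative $\dot\mu_b$ at $\phi$ in every direction $b$ is $L^2$-orthogonal to~$\mathcal C_\phi$. Write $\eta=F(\phi)$, and denote the higher derivatives of $F$ at $\phi$ by $F''$ and~$F'''$. All multilinear maps are extended to complex-valued forms.

Let $\theta$ be a function on a coordinate ball with $\xi=d\theta$ nowhere zero, and let $b_0$ be a real 3-form compactly supported in this ball. We will use the directions
\begin{align}\label{oscillation}
b=N^{-2}e^{-iN\theta}b_0,\qquad N\to\infty,
\end{align}
which are bounded in~$C^2$. Set $\mathcal Y_\xi=\{X\,|\,\xi\wedge\iota_X\mu=0\}$.

\begin{lemma}\label{lem_weak}
The forms $\dot\mu_b$ are bounded in $L^2(M)$. On the ball, $e^{iN\theta}\dot\mu_b$ converges weakly to $*U_\xi(Y)$, where the smooth vector field $Y$ is determined by
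\begin{align}\label{Y_equation}
\langle\xi\wedge\iota_X\eta,U_\xi(Y)\rangle\vol=|\xi|^2\,b_0\wedge\xi\wedge\iota_X\mu\qquad\text{for all }X.
\end{align}
As $b_0$ varies, the values of $Y$ at a point fill a subspace of dimension $7-\dim\mathcal Y_\xi$.
\end{lemma}

\begin{proof}
The integrals of $L_\phi\chi\wedge\mu$ and $\cL_vF(\phi)\wedge\mu$ vanish along our section, the latter by~\eqref{naturality}. Differentiating, we obtain
\begin{align}\label{two_identities}
\int_ML\chi\wedge\dot\mu_b=-\int_MF''(b,\chi)\wedge\mu,\qquad
\int_M\cL_v\eta\wedge\dot\mu_b=\int_MLb\wedge\cL_v\mu.
\end{align}
The right-hand sides are bounded by $C\|\chi\|_{H^2}$ and $C\|v\|_{H^1}$, with $C$ independent of~$N$. Our normalisation means that $*\dot\mu_b$ lies in the image of~$A$. Thus, its complex conjugate equals $A(\chi,v)$ with $\|\chi\|_{H^2}+\|v\|_{H^1}\le C\|\dot\mu_b\|_{L^2}$. Substituting this pair into~\eqref{two_identities} proves the $L^2$ bound.

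Let $*U$ be a subsequential weak limit of~$e^{iN\theta}\dot\mu_b$. Take $\chi=N^{-2}e^{iN\theta}\chi_0$ in~\eqref{two_identities}, with $\chi_0$ compactly supported in the ball. Since $L\chi=e^{iN\theta}s_\xi\chi_0+O(N^{-1})$ and $F''(b,\chi)=O(N^{-2})$, the form $U$ is pointwise orthogonal to~$\im s_\xi$. Hence $U=U_\xi(Y)$ for some~$Y$. Next, take $v=(iN)^{-1}e^{iN\theta}X$ with $X$ compactly supported in the ball. Up to errors of order~$N^{-1}$,
\begin{align*}
\cL_v\eta=e^{iN\theta}\xi\wedge\iota_X\eta,\qquad\cL_v\mu=e^{iN\theta}\xi\wedge\iota_X\mu,\qquad Lb=e^{-iN\theta}s_\xi b_0.
\end{align*}
Because $s_\xi b_0\wedge\xi=|\xi|^2b_0\wedge\xi$, the limit of the second identity is~\eqref{Y_equation}. The pairing on the left of~\eqref{Y_equation} is nondegenerate by Lemma~\ref{lem_symbol}\emph{(iii)}, so the limit is unique and smooth. The functionals of $X$ on the right fill the annihilator of~$\mathcal Y_\xi$, which gives the last assertion.
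\end{proof}

\begin{lemma}\label{lem_nondeg}
There exist $\phi\in\mathcal O$, $\mu\in\mathcal C_\phi$ and $p\in M$ such that $\iota_X\mu\ne0$ for every nonzero $X\in T_pM$.
\end{lemma}

\begin{proof}
Choose the triple $(\phi,\mu,p)$ to minimise the dimension $e$ of $E=\{X\in T_pM\,|\,\iota_X\mu=0\}$. Then $\mu(p)\ne0$, so $e\le3$. Assume that $e\ge1$. By minimality and semicontinuity, the kernel of $\mu$ has dimension $e$ at all points near $p$ and for all structures near~$\phi$. It therefore varies smoothly. Differentiating the equation $\iota_{X_0}\mu=0$ for a section $X_0$ of this kernel, we see that $\iota_{X_0}\dot\mu_b$ lies in the subbundle $\{\iota_X\mu\}$ near~$p$. This linear condition survives multiplication by $e^{iN\theta}$ and passage to weak limits. Consequently, for every $Y$ provided by Lemma~\ref{lem_weak} at $p$ and every nonzero $X_0\in E$, there is a vector $X$ with
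\begin{align*}
\iota_{X_0}*U_\xi(Y)=\iota_X\mu.
\end{align*}
Viewed as a 3-form on the hyperplane~$X_0^\perp$, the right-hand side has nontrivial kernel. Taking the Hodge star in this hyperplane, we conclude that the restriction of $U_\xi(Y)$ to $X_0^\perp$ is divisible by a nonzero covector. In particular, it is not the real part of a complex volume form.

Take $\xi=e^1$ and $Y=xe_1+ye_2$ in an adapted basis. Then
\begin{align*}
U_\xi(Y)=xe^{123}+\sum_jf^j\wedge\omega_j,\qquad f^1=xe^1+ye^2,\quad f^2=ye^1-xe^2,\quad f^3=-xe^3.
\end{align*}
If $x\ne0$, then $xe^{123}=(x^2+y^2)^{-1}f^{123}$, so $U_\xi(Y)$ is positive. The restriction of a positive form to any hyperplane is the real part of a complex volume form. Hence $x=0$. If $y\ne0$, then $U_\xi(Y)$ is the real part of $y(e^2-ie^1)\wedge(\omega_1+i\omega_2)$, which is a complex volume form on every hyperplane transverse to~$e_3$. Hence $\langle X_0,e_3\rangle=0$. We have shown that $Y$ is orthogonal to $\xi$ and to $\xi\times E$.

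Now choose a unit $\xi$ lying neither in $E$ nor in~$E^\perp$. The space $\mathbb R\xi\oplus(\xi\times E)$ has dimension $1+e$, so the possible values of $Y$ span at most $6-e$ dimensions. On the other hand, contracting the equation $\xi\wedge\iota_X\mu=0$ with a vector $X_0\in E$ such that $\xi(X_0)\ne0$ shows that $\mathcal Y_\xi=E$. By Lemma~\ref{lem_weak}, these values span $7-e$ dimensions, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_generic}]
The conclusion of Lemma~\ref{lem_nondeg} is an open condition. Real-analytic forms are dense with respect to a compatible analytic structure on~$M$, so we may assume that $\phi$ is analytic. Pick a nonzero $u\in\ker L$. It equals $\chi-\cD v$ for a solution $(\chi,v)$ of the homogeneous elliptic system in Lemma~\ref{lem_Fredholm}. This system has analytic coefficients, so $u$ is analytic by~\cite{MN57}. We will show that $u=0$. Restrict attention to a small ball around $p$ on which $\mu$ has trivial kernel.

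We claim that $\mathcal Y_\xi=\{0\}$ for a dense set of $\xi$ at each point of the ball. If $X\in\mathcal Y_\xi$ is nonzero, then contraction with $X$ gives $\xi(X)=0$, and therefore $\iota_X(\xi\wedge\mu)=0$. The 2-form $\iota_\xi*\mu$ is then divisible by~$X$, so its square vanishes. If this happened for an open set of~$\xi$, it would happen for all~$\xi$. A 3-form all of whose contractions are decomposable is itself decomposable~\cite{EM00}. Thus, $\mu$ would have nontrivial kernel, and the claim follows.

Extend $u$ to a local section of the bundle of kernels. Differentiating the equation $L_\phi u=0$ in a direction~$a$, we find that $\int_MF''(a,u)\wedge\mu$ vanishes for all $a$ and all structures near~$\phi$. Another differentiation yields
\begin{align}\label{second_variation}
\int_MF'''(a,b,u)\wedge\mu+\int_MF''(a,\dot u_b)\wedge\mu+\int_MF''(a,u)\wedge\dot\mu_b=0.
\end{align}
Take $b$ as in~\eqref{oscillation} and $a=N^{-2}e^{iN\theta}a_0$, where $a_0$ is a compactly supported section of~$B_\xi$. The first term is~$O(N^{-2})$.

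To estimate the second term, note that $L\dot u_b=-F''(b,u)$, and the right-hand side tends to zero weakly in~$L^2$. By Lemma~\ref{lem_Fredholm}, we can write $\dot u_b=\chi+\cD v$ modulo~$\ker L$, with $\chi$ bounded in $H^2$ and $v\to0$ weakly in~$H^1$. In particular, $v\to0$ in~$L^2$. Elements of $\ker L$ contribute nothing to the second term. The contribution of $\chi$ is $O(\|a\|_{H^1}\|\chi\|_{H^2})=O(N^{-1})$, after one integration by parts. Differentiating~\eqref{naturality} gives $F''(a,\cD v)+L\cL_va=\cL_vLa$. Hence the contribution of $\cD v$ is
\begin{align*}
\int_M\cL_vLa\wedge\mu=\int_M\big(\iota_v\,dLa\wedge\mu-\iota_vLa\wedge d\mu\big).
\end{align*}
The form $La$ is bounded, and so is $dLa$ because $\xi\wedge s_\xi a_0=0$. Thus, the second term in~\eqref{second_variation} tends to zero.

Let $\zeta_t$ be the image of $a_0$ under the symbol of $L_{\phi+tu}$ at~$\xi$, and let $\dot\zeta$ be its derivative at $t=0$. Then $F''(a,u)=e^{iN\theta}\dot\zeta+O(N^{-1})$. By Lemma~\ref{lem_weak}, the limit of~\eqref{second_variation} is $\int_M\langle\dot\zeta,U_\xi(Y)\rangle\vol=0$. Multiplying $a_0$ by arbitrary functions, we conclude that $\langle\dot\zeta,U_\xi(Y)\rangle=0$ pointwise. If $\mathcal Y_\xi=\{0\}$, then $Y$ is arbitrary, and so $\dot\zeta\in\im s_\xi$.

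Since $a_0$ is divisible by~$\xi$, Lemma~\ref{lem_symbol}\emph{(i)} shows that $\zeta_t$ is divisible by $\xi$ and has type 27 with respect to $\phi+tu$. The first property implies $\dot\zeta\in B_\xi\subset\Lambda^3_{27}$. The second, upon differentiation, gives
\begin{align*}
\dot\zeta\wedge\phi+\zeta_0\wedge u=0,\qquad\dot\zeta\wedge\psi+\zeta_0\wedge*Ju=0.
\end{align*}
As $\zeta_0=-|\xi|^2a_0$, we arrive at
\begin{align}\label{u_algebra}
a_0\wedge u=0,\qquad\langle a_0,Ju\rangle=0,\qquad a_0\in B_\xi.
\end{align}
By continuity, \eqref{u_algebra} holds for every~$\xi$. The forms $u$ with this property make up a $G_2$-submodule of~$\Lambda^3$. It does not contain $\Lambda^3_{27}$, because $B_\xi\subset\Lambda^3_{27}$. It does not contain $\Lambda^3_7$, because $e^1\wedge(e^{45}-e^{67})\wedge\iota_{e_4}\psi\ne0$. Hence $u=f\phi$ for a function $f$ on our ball and, by analyticity, on all of~$M$.

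Finally, $\langle s_\xi\phi,\phi\rangle=8|\xi|^2$, and $L\phi=\frac13\eta$ by homogeneity. Therefore,
\begin{align*}
0=\langle L(f\phi),\phi\rangle=8\Delta f+X(f)+\tfrac13\langle\eta,\phi\rangle f
\end{align*}
for some vector field~$X$, where $\Delta=\delta d$. The coefficient $\langle\eta,\phi\rangle$ is the sum of the values of $\eta$ on seven associative planes, so it is positive. The maximum principle forces $f=0$, contradicting the choice of~$u$.
\end{proof}

\subsection{Ancient iterations}

\begin{proof}[Proof of Corollary~\ref{cor_ancient}]
Let $\mathcal U_0$ be the set of all $G_2$-structures, and let $\mathcal U_k$ consist of those $\phi$ for which $\phi,F(\phi),\ldots,F^{k-1}(\phi)$ are admissible. The set $\mathcal U_k$ is $C^{2k}$-open. We claim that $\mathcal U_{k+1}$ is $C^{2k,\alpha}$-dense in it.

Take $\phi\in\mathcal U_k$. Since regular structures are dense among the admissible ones and $F$ is open on the regular set, we may assume that $\phi,\ldots,F^{k-1}(\phi)$ are regular. Use Proposition~\ref{prop_admissible} to choose an admissible $\varphi_k$ that is $C^{0,\alpha}$-close to~$F^k(\phi)$. Apply Proposition~\ref{prop_nonlinear} successively with $l=0,2,\ldots,2k-2$. This produces $G_2$-structures $\varphi_{k-1},\ldots,\varphi_0$ such that $\varphi_j$ is $C^{2(k-j),\alpha}$-close to $F^j(\phi)$ and $F(\varphi_j)$ is a pullback of~$\varphi_{j+1}$. For $j<k$, the form $\varphi_j$ is $C^2$-close to an admissible structure, so it is admissible. Since $F^j(\varphi_0)$ is a pullback of~$\varphi_j$, we have $\varphi_0\in\mathcal U_{k+1}$, as claimed.

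Starting from any $\phi^{(0)}\in\mathcal U_0$, choose $\phi^{(k)}\in\mathcal U_k$ inductively. If the norms $\|\phi^{(k+1)}-\phi^{(k)}\|_{2k,\alpha}$ are small enough, the sequence converges smoothly to a form $\phi_0$ that lies in every~$\mathcal U_k$ and is as $C^{0,\alpha}$-close to $\phi^{(0)}$ as we wish. It remains to set $\phi_{-k}=F^k(\phi_0)$.
\end{proof}

\section{Solutions near a hypersurface}

In this section, we prove Theorem~B. We first solve~\eqref{Poisson} along~$\Sigma$, up to scaling and a diffeomorphism. Then we cut off the error, as is done near a point in~\cite{D03,BP25}, and apply Proposition~\ref{prop_nonlinear}.

Let $r$ be the signed distance to $\Sigma$ in the metric induced by~$\eta$. Write $\mathbf n=\partial_r$, $\nu=dr$ and $\eta_\parallel=\iota_{\mathbf n}(\nu\wedge\eta)$.

\begin{lemma}\label{lem_along}
There exist a $G_2$-structure $\phi$ near~$\Sigma$, a constant $c>0$ and a local diffeomorphism $\Phi$ fixing $\Sigma$ pointwise such that, at every point of~$\Sigma$, the form $c\,\Phi^*\eta$ tames $\phi$ and equals~$F(\phi)$.
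\end{lemma}

\begin{proof}
Apply~\eqref{isometric} to $\eta$ with $w=\frac12kr\mathbf n$, where $k$ is a large constant. The resulting $G_2$-structure is
\begin{align*}
\eta_w=\eta+kr\,\iota_{\mathbf n}*\eta-\tfrac12k^2r^2\eta_\parallel+O(r^3).
\end{align*}
It induces the same metric as~$\eta$. Therefore, $F(\eta_w)=k^2\eta_\parallel+O(k)$ on~$\Sigma$ as $k\to\infty$. Let $s_\nu$ be the symbol associated with~$\eta$. Since $s_\nu\eta=\eta_\parallel+\frac43\nu\wedge\iota_{\mathbf n}\eta$, we have $\eta_\parallel=4\eta-3s_\nu\eta$. Decomposing the term $O(k)$ by Lemma~\ref{lem_symbol}\emph{(iii)}, we obtain
\begin{align*}
F(\eta_w)=4k^2(\eta+\nu\wedge\iota_X\eta)+s_\nu\chi
\end{align*}
on~$\Sigma$, with $\chi$ and $X$ smooth and $X=O(k^{-1})$. Extend $\chi$ arbitrarily and put $\phi=\eta_w+\frac12r^2\chi$. On~$\Sigma$, we then have $\phi=\eta$ and $F(\phi)=F(\eta_w)-s_\nu\chi$. Choose $\Phi$ fixing $\Sigma$ with $d\Phi(\mathbf n)=\mathbf n+X$. On~$\Sigma$, the form $\Phi^*\eta$ equals $\eta+\nu\wedge\iota_X\eta$, which tames $\eta$ if $k$ is large. The lemma follows with $c=4k^2$.
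\end{proof}

\begin{proof}[Proof of Theorem~B]
We may assume that $\Sigma$ is connected. By homogeneity and naturality, it suffices to solve~\eqref{Poisson} with the right-hand side $\tilde\eta=c\,\Phi^*\eta$ from Lemma~\ref{lem_along}. Identify a collar of $\Sigma$ with a part of $\Sigma\times S^1$. In a thin collar, interpolate from $\phi$ and $F(\phi)$ to the $r$-independent forms determined by their values along~$\Sigma$. This gives a $G_2$-structure on $\Sigma\times S^1$, still denoted~$\phi$, and a form $\eta_1$ that tames it everywhere and equals $F(\phi)$ near~$\Sigma$.

Let $A$ be the operator associated with $\phi$ and~$\eta_1$. The annihilator of its image is a finite-dimensional space of smooth forms, and none of its nonzero elements is supported in~$\Sigma$. Hence the image of $A$ has a complement $Z$ consisting of forms that vanish near~$\Sigma$. Fix a neighbourhood $\mathcal N$ of $\Sigma$ on which $F(\phi)-\eta_1$ and all the elements of $Z$ vanish.

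Take a compactly supported function $\tau$ on $\mathbb R$ equal to 1 near~0, and set $\zeta=\tau(r/\rho)(\tilde\eta-\eta_1)$. Because $\tilde\eta=\eta_1$ on~$\Sigma$, we have $\|\zeta\|_{0,\alpha}=O(\rho^{1-\alpha})$ as $\rho\to0$. For small~$\rho$, Proposition~\ref{prop_nonlinear} yields smooth $\chi$ and $v$ with $\Sigma\subset\Phi_v(\mathcal N)$ and
\begin{align*}
F(\phi+\chi)=\Phi_v^*(\eta_1+\zeta)\qquad\text{on }\mathcal N.
\end{align*}
Thus, the Laplacian of $(\Phi_v^{-1})^*(\phi+\chi)$ equals $\eta_1+\zeta=\tilde\eta$ near~$\Sigma$.
\end{proof}

\section{Nearly parallel $G_2$-structures}

It remains to prove Theorem~C. From now on, $M$ is closed and $d\phi=4\psi$. Then $\nabla_X\phi=\iota_X\psi$, the Ricci curvature equals~$6g$, and $\phi$ is admissible. By~\eqref{naturality}, $L$ acts on $\im\cD$ as multiplication by~16. Let $\Pi$ be the projection onto $\cS$ along~$\im\cD$, which is a pseudodifferential operator of order zero. We identify $\bar L=\Pi L|_{\cS}$ with the operator induced by $L$ on $\Omega^3(M)/\im\cD$. It is Fredholm of index zero from $C^{2,\alpha}$ to~$C^{0,\alpha}$ by Lemma~\ref{lem_Fredholm}.

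\subsection{The spectrum of the linearisation}

\begin{proposition}\label{prop_spectrum}
The operator $\bar L$ has compact resolvent. Its generalised eigenspaces for the eigenvalues of modulus at most~16 have total dimension~$m$, and its kernel is isomorphic to~$E_{32}$.
\end{proposition}

\begin{proof}
Let $D=*d$ on 3-forms. With $q=*d\phi-4\phi$, every $G_2$-structure satisfies $F(\phi)=16\phi+4q+*dq-d*d\psi$. We linearise at our structure, where $q=0$ and $d\psi=0$, to find
\begin{align}\label{L_nearly}
L=16+(4+D)(D-4J)+d\delta J.
\end{align}
Write $\gamma_X=\iota_X\psi=-*(X\wedge\phi)$, $\ell_X=\cL_X\phi$ and $\curl X=*(dX\wedge\psi)$. The formulas below are standard; cf.~\cite{AS12}. Expressing $\ell_X$ through $\nabla X$ gives $\pi_1\ell_X=\frac37(\dv X)\phi$ and $\pi_7\ell_X=\gamma_{X+\frac12\curl X}$. Together with Cartan's formula, this yields
\begin{align*}
\ell_X=d\iota_X\phi+4\gamma_X,\qquad J\ell_X=-\ell_X+(\dv X)\phi+\gamma_{2X+\curl X}.
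\end{align*}
The Lie derivative of the equation $d\phi=4\psi$ is $D\ell_X=4J\ell_X$. Also, $*(dX\wedge\phi)=-dX+\iota_{\curl X}\phi$ and $*(X\wedge\psi)=\iota_X\phi$. From these identities, we deduce
\begin{align*}
D(f\phi)&=4f\phi-\gamma_{\nabla f},& D\gamma_X&=J\ell_X,&\dv\curl X&=0,\\
\delta(f\phi)&=-\iota_{\nabla f}\phi,&\delta\gamma_X&=-dX+\iota_{\curl X-4X}\phi,&\delta dX&=\curl^2X-4\curl X.
\end{align*}
In particular, $\delta J\ell_X=0$. It follows that the symmetric operators $D$, $d\delta$ and $J$ preserve $\mathcal W=\Omega^3_1+\Omega^3_7+\im\cD$ and its orthogonal complement $\mathcal T\subset\Omega^3_{27}$. Since the conformal Killing operator $X\mapsto\pi_{27}\ell_X$ has injective symbol, $\Omega^3(M)=\mathcal T\oplus\mathcal W$. Thus, $\bar L$ is the direct sum of operators on $\mathcal T$ and $\mathcal W/\im\cD$.

On~$\mathcal T$, formula~\eqref{L_nearly} reads $L=16+(D+4)^2-d\delta$. The operators $D$ and $d\delta$ commute, their product is zero, and $D^2+d\delta$ is the Hodge Laplacian. Hence $L$ is diagonalised on $\mathcal T$ by the coclosed forms with $D\gamma=t\gamma$ and the exact forms with $\Delta_\phi\gamma=\kappa\gamma$. The respective eigenvalues are
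\begin{align*}
16+(t+4)^2\qquad\text{and}\qquad32-\kappa.
\end{align*}
If $\gamma\in\Omega^3_{27}$ and $D\gamma=t\gamma$, then $\langle\gamma,\ell_X\rangle_{L^2}=-\langle\gamma,D\gamma_X\rangle_{L^2}=0$, so $\gamma\in\mathcal T$. Therefore, $\mathcal T$ accounts for the last two terms in the definition of~$m$, and the kernel of $L$ on $\mathcal T$ is~$E_{32}$.

Modulo $\im\cD$, the identities above give
\begin{align*}
(4+D)(D-4J)(f\phi)&\equiv\big(\Delta f-\tfrac{32}3f\big)\phi-\tfrac{14}3\gamma_{\nabla f},& d\delta J(f\phi)&\equiv\tfrac{16}3\gamma_{\nabla f},\\
(4+D)(D-4J)\gamma_X&\equiv2(\dv X)\phi+\gamma_{\curl^2X-20X-\nabla\dv X},& d\delta J\gamma_X&\equiv-4\gamma_{\curl X-4X}.
\end{align*}
Consequently, the surjection $(f,X)\mapsto f\phi+\gamma_X$ onto $\mathcal W/\im\cD$ intertwines $\bar L$ with the elliptic operator
\begin{align}\label{fX_operator}
(f,X)\mapsto\big(\Delta f+\tfrac{16}3f+2\dv X,\ \Delta X+12X+\tfrac23\nabla f\big).
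\end{align}
On coclosed~$X$, its eigenvalues are at least~24 by Bochner's formula. On constant~$f$, the eigenvalue is~$\frac{16}3$. Every other eigenvalue $\kappa$ of the Laplacian on functions is at least~7, by Lichnerowicz's estimate. On the pairs $(f_1,\nabla f_2)$ with $f_1$ and $f_2$ in the corresponding eigenspace, \eqref{fX_operator} acts by the matrix
\begin{align*}
\begin{pmatrix}\kappa+\frac{16}3&-2\kappa\\[2pt] \frac23&\kappa+12\end{pmatrix},\qquad\text{with eigenvalues}\qquad\kappa+\tfrac{26}3\pm\sqrt{\tfrac{100}9-\tfrac43\kappa}.
\end{align*}
These are nonzero. Exactly one of them has modulus at most~16 if $7\le\kappa\le8$, and neither does if $\kappa>8$.

The kernel of our surjection arises from conformal vector fields. Killing fields give pairs with $f=0$ and $X$ coclosed. Other conformal fields exist only on the round sphere~\cite{YN59}. Modulo Killing fields, they give the pairs $(-3f,\nabla f)$ with $\kappa=7$, on which the eigenvalue is~17. Thus, $\mathcal W/\im\cD$ contributes $m_0$ to the count and nothing to the kernel. Finally, $\bar L-\lambda$ is Fredholm of index zero with smooth kernel, so it is invertible for every $\lambda$ outside the discrete set found above.
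\end{proof}

\begin{proof}[Proof of Theorem~C(i)]
The operator $L$ is bijective if and only if $\bar L$ is, that is, if and only if $E_{32}=\{0\}$. On the unit 7-sphere, the eigenvalues of the Laplacian on exact 3-forms are $(j+2)(j+4)$ with $j\ge1$; see~\cite{IT78}. The number 32 is not among them.
\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorem~C(ii)]
We adapt Irwin's proof of the stable manifold theorem~\cite{I70}. Let $\cS_-$ be the sum of the generalised eigenspaces of $\bar L$ for the eigenvalues of modulus at most~16, and let $\cS_+$ be the complementary spectral subspace. The space $\cS_-$ consists of smooth forms and has dimension~$m$. Choose $\vartheta<1$ greater than the spectral radius of $16\bar L^{-1}$ on~$\cS_+$. We first solve
\begin{align}\label{gauged_iteration}
F(\phi+\chi_n)-16\,\Phi_{v_n}^*(\phi+\chi_{n-1})=0,\qquad n\ge1,
\end{align}
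in the Banach space of sequences $\chi_n\in\cS$ ($n\ge0$) and $v_n\in\cV$ ($n\ge1$) such that $\|\chi_n\|_{2,\alpha}+\|v_n\|_{1,\alpha}=O(\vartheta^n)$. Near the origin, the left-hand side is a $C^1$ map from this space to the space of sequences that are $O(\vartheta^n)$ in~$C^{0,\alpha}$. Its linearisation leads to the equations
\begin{align*}
L\chi_n-16\cD v_n-16\chi_{n-1}=\zeta_n.
\end{align*}
These are equivalent to $\bar L\chi_n-16\chi_{n-1}=\Pi\zeta_n$, together with equations that determine $v_n$ uniquely and boundedly. Use superscripts for the components in~$\cS_\pm$. Given~$\chi_0^+$, there is exactly one solution in our space, namely,
\begin{align*}
\chi_n^+=\bar L^{-1}\big(16\chi_{n-1}^++(\Pi\zeta_n)^+\big),\qquad
\chi_{n-1}^-=-\frac1{16}\sum_{j\ge0}\Big(\frac{\bar L}{16}\Big)^j(\Pi\zeta_{n+j})^-.
\end{align*}
The series converges because the powers of $\bar L/16$ grow at most polynomially on~$\cS_-$. By the implicit function theorem, \eqref{gauged_iteration} has a unique small solution for every small $\chi_0^+=\chi$. Define $h(\chi)=\chi_0^-$. This map is $C^1$, and the second formula shows that its derivative vanishes at~0.

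Suppose that $\chi$ is smooth. Then $\chi_0$ is smooth, and so is each pair $(\chi_n,v_n)$, by elliptic regularity and induction on~$n$. We claim that $\|\chi_n\|_{l+2,\alpha}+\|v_n\|_{l+1,\alpha}=O(\vartheta^n)$ for every~$l$. Assume this for some~$l$, and differentiate~\eqref{gauged_iteration} and the equation $\cD^*\chi_n=0$ once. We obtain a linear system for the first derivatives of $(\chi_n,v_n)$. It is elliptic uniformly in~$n$, its coefficients are uniformly bounded in the norms required by the Schauder estimate of order~$l$, and its inhomogeneous term is $O(\vartheta^n)$ in those norms. The estimate of~\cite{ADN64} gives the claim for $l+1$.

Set $\Psi_n=\Phi_{v_1}\circ\cdots\circ\Phi_{v_n}$ and $\phi_n=(\Psi_n^{-1})^*(\phi+\chi_n)$. Equation~\eqref{gauged_iteration} becomes~\eqref{iteration16}. Since $v_n$ decays exponentially in every $C^l$ norm, the chain rule and induction on $l$ show that $\Psi_n$ and $\Psi_n^{-1}$ are bounded and converge exponentially in every~$C^l$. If $\Psi$ is the limit of~$\Psi_n$, then $\phi_n$ converges to $(\Psi^{-1})^*\phi$ in the same sense.
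\end{proof}

\begin{remark}\label{rem_unstable}
The eigenvalue $\frac{16}3$ of $\bar L$ reflects scaling. On the round sphere, $\kappa=7$ produces the further eigenvalue $\frac{43}3$ with multiplicity~8. The linearised iteration multiplies the corresponding modes by $\frac{48}{43}>1$. Thus, $m\ge9$ in this case, and neither rescaling nor diffeomorphisms can make~\eqref{iteration16} linearly stable.
\end{remark}

\end{document}
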